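\documentclass[oneside,10pt]{amsart}
\usepackage{geometry,mathrsfs,amssymb,enumerate}
\allowdisplaybreaks
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{example}[teo]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathsf B}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Lip}{Lip}

\title{Transmission conditions on arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We characterise the limits of Neumann problems on $\Omega\sm K_j\subset\R^n$, $n\ge3$, when the compact sets $K_j$ concentrate on a compact set $M$ with no regularity. If $M$ has measure zero and $1<p<\infty$, the limits of the $p$-Dirichlet integrals are obtained by adding to the bulk energy an arbitrary lower semicontinuous functional which vanishes on $W^{1,p}(\Omega)$ and has a contraction property. If $p=2$ and $\Omega$ is Lipschitz, $M$ may have positive measure and may even be $\overline\Omega$. This identifies the closure of the set of all Neumann problems in $\Omega$ with an explicit class of Dirichlet forms. When $M$ is a $C^1$ hypersurface, every capacitary measure is attained for all $n\ge2$ and all $1<p<\infty$.
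\end{abstract}

\bigskip
\noindent\textbf{Keywords.} $\Gamma$-convergence, Neumann sieve, capacitary measures, Dirichlet forms.

\section{Introduction}

Let $\Omega\subset\R^n$ be bounded and open, let $K_j$ be compact, and let $u_j$ solve
\[
-\Delta u_j+u_j=h\quad\text{in }\Omega\sm K_j,\qquad \partial_\nu u_j=0\quad\text{on }\partial(\Omega\sm K_j).
\]
We ask which problems can be satisfied by the limit of $u_j$ when $(K_j)$ \emph{concentrates} on a given compact set $M$, that is,
\begin{equation}\label{conc}
K_j\subset\{x\in\R^n:\dist(x,M)\le\rho_j\},\qquad \rho_j\to0 .
\end{equation}
In variational terms, we look for all the $\Gamma$-limits of the functionals
\begin{equation}\label{FK}
\F_{K_j}(u)=\int_{\Omega\sm K_j}f(\nabla u)\,dx ,
\end{equation}
where $f$ is convex and $p$-homogeneous, the model being $f(\xi)=|\xi|^p$.

When $M$ is a hypersurface this is the Neumann sieve problem. For flat sieves see \cite{An,Mu}, and for thick ones \cite{DV}. Among the recent developments are operator estimates \cite{Kh}, random sieves \cite{Ba}, and non-local interface conditions \cite{EK}. For general sequences concentrating on a compact $C^1$ hypersurface, Cortesani \cite{Co} showed that the limits have the form
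\begin{equation}\label{Fmu}
\F^\mu(u)=\int_{\Omega\sm M}f(\nabla u)\,dx+\int_M[u]^p\,d\mu ,
\end{equation}
where $[u]$ is the modulus of the jump and $\mu$ vanishes on sets of $p$-capacity zero. Dal Maso, Franzina, and Zucco \cite[Section 4]{DFZ} proved that every such $\mu$ occurs if $1<p\le n$. Their theorem is the closest earlier result and the one improved here. Two other closure theorems have served as models. Dal Maso and Mosco \cite{DMM} described the closure of Dirichlet problems in varying domains. Camar-Eddine and Seppecher \cite{CS} proved that, for $n\ge3$, diffusion functionals with unbounded coefficients are dense among Dirichlet forms. In \eqref{FK} the coefficient takes only the values $0$ and $1$.

\medskip
Our first result (Theorem~\ref{thmA}) concerns $n\ge3$, any $1<p<\infty$, and \emph{any compact set $M\subset\Omega$ of measure zero}. For $f(\xi)=|\xi|^p$, the limits of \eqref{FK} are exactly the functionals
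\begin{equation}\label{FQ}
\F^Q(u)=\int_{\Omega\sm M}f(\nabla u)\,dx+Q(u),\qquad u\in W^{1,p}(\Omega\sm M),
\end{equation}
where $Q\ge0$ is lower semicontinuous, vanishes on $W^{1,p}(\Omega)$, and satisfies
\[
\sum_{i=1}^kQ\big(T_i(u_1,\dots,u_k)\big)\le L^p\sum_{i=1}^kQ(u_i)
\]
for every $k$ and every $L$-Lipschitz map $T\colon\ell_p^k\to\ell_p^k$. All these $Q$ are attained for general $f$ as well. Junctions and fractal sets are included, and no notion of trace on $M$ is needed. The inequality is a case of the generalised $p$-contraction property of Kajino and Shimizu \cite{KS}. Here it turns out to be sufficient for approximation by Neumann problems.

For $f(\xi)=|\xi|^2$, $n\ge3$, and $\Omega$ Lipschitz we also remove the condition $|M|=0$ (Theorem~\ref{thmB}). In particular, when \emph{nothing is assumed on $(K_j)$}, the limits of \eqref{FK} are exactly the Dirichlet forms $\F$ on $L^2(\Omega)$ such that $\F(1)=0$ and
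\begin{equation}\label{gauge}
\F(u\cos\varphi)+\F(u\sin\varphi)\le\F(u)+\int_\Omega u^2|\nabla\varphi|^2dx
\qquad\text{for all }u\in L^2(\Omega),\ \varphi\in C^1(\R^n).
\end{equation}

Finally, the theorem of \cite{DFZ} holds for every $n\ge2$ and every $1<p<\infty$ (Theorem~\ref{thmC}). The restriction $p\le n$ is natural for sieves contained in $M$, since for $p>n$ the two traces must agree at any hole, however small. It disappears when $K_j$ is allowed to leave $M$, as in \eqref{conc}.

The hypothesis $n\ge3$ cannot be dropped from the first result: it fails for $n=2<p$ when $M$ is a cross (Proposition~\ref{cross}). We do not determine the limits for general planar $M$, nor for $p\ne2$ and $|M|>0$. The necessity of the contraction property is proved only for densities satisfying \eqref{fcontr} below.

\medskip
The approximation is built in Section~\ref{sec:approx}. We lift finitely many solutions of the limit problem, with their fluxes, to a matrix-valued measure in $\R^{n+k}$. The contraction property bounds the nuclear norm of its vertical part. Slicing this measure gives finitely many phases which exchange flux at almost the optimal cost, and these are realised by interpenetrating lattices joined by thin channels. The lifting is in the spirit of Cartesian currents \cite{GMS}, and the averaging over slices in that of the deformation theorem \cite{FF}. Interpenetrating phases and thin channels are classical devices \cite{DV,MK}. The diagonal argument based on Moreau--Yosida approximations is used as in \cite{DFZ}.

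\section{Technical tools}

\subsection{Assumptions}
We fix a bounded open set $\Omega\subset\R^n$, $n\ge2$, an exponent $1<p<\infty$, and a convex, even, positively $p$-homogeneous function $f$ with $c_1|\xi|^p\le f(\xi)\le c_2|\xi|^p$, $c_1>0$. Its convex conjugate is $f^*$, and $p'=p/(p-1)$. For $K$ compact, $\F_K\colon L^p(\Omega)\to[0,\infty]$ is given by \eqref{FK} if $u\in W^{1,p}(\Omega\sm K)$, and is $\infty$ otherwise. A \emph{crack} is a compact subset of $\Omega$ contained in finitely many hyperplanes.

We write $|\cdot|_p$ for the $\ell_p$ norm of $\R^k$, $\|A\|$ for the corresponding operator norm of a $k\times k$ matrix, and $A:A'$ for the scalar product of matrices. Functionals act on vector-valued functions by summation, so $\F(u)=\sum_i\F(u_i)$. Likewise $f(\xi)=\sum_if(\xi_i)$ and $f^*(\xi)=\sum_if^*(\xi_i)$ for $\xi\in\R^{k\times n}$ with rows $\xi_i$. Where explicitly stated, we assume that
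\begin{equation}\label{fcontr}
f(A\xi)\le\|A\|^pf(\xi)\qquad\text{for all $k$, }A\in\R^{k\times k},\ \xi\in\R^{k\times n}.
\end{equation}
This holds if $f(\xi)=\int_{S^{n-1}}|\xi\cdot e|^pd\omega(e)$ for a positive measure $\omega$, hence for $|\xi|^p$, for $(A\xi\cdot\xi)^{p/2}$ with $A$ positive definite, and for $\sum_m|\xi\cdot e_m|^p$.

A \emph{test map} is a map $T\in C^1(\R^n\times\R^k;\R^k)$ with bounded gradient, and $\Lip_y(T):=\sup\|D_yT\|$. Given $u\colon\Omega\to\R^k$ and $\xi\colon\Omega\to\R^{k\times n}$, we put
\[
\nabla_{u,\xi}T(x):=D_xT(x,u(x))+D_yT(x,u(x))\,\xi(x).
\]

An \emph{energy} is a convex lower semicontinuous functional $\F\colon L^p(\Omega)\to[0,\infty]$ such that $\F(0)=0$, $\F(su)=|s|^p\F(u)$ for $s\neq0$, and $\F(u^t)\le\F(u)$, where $u^t=(u\wedge t)\vee(-t)$. We say that $\F_j\to\F$ in the sense of Mosco if $\F_j$ $\Gamma$-converges to $\F$ in $L^p(\Omega)$ and the liminf inequality holds also along weakly convergent sequences. By truncation, $\Gamma$-convergence of $\F_{K_j}$ to $\F$ in $L^p(\Omega)$ implies $\Gamma$-convergence to $u\mapsto\sup_t\F(u^t)$ in $L^0(\Omega)$, the topology of convergence in measure used in \cite{DFZ}.

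\subsection{Transmission energies}
Let $M\subset\Omega$ be compact with $|M|=0$, and regard $X:=W^{1,p}(\Omega\sm M)$ as a subspace of $L^p(\Omega)$.

\begin{dfn}
$\mathcal Q_p(\Omega;M)$ is the class of all $Q\colon X\to[0,\infty]$ such that
\begin{enumerate}[(Q1)]
\item $Q$ is lower semicontinuous for the norm of $X$;
\item $Q=0$ on $W^{1,p}(\Omega)$;
\item $Q(T\circ u)\le L^pQ(u)$ for all $k$, $u\in X^k$, $L>0$, and all $T\colon\R^k\to\R^k$ that are $L$-Lipschitz for $|\cdot|_p$.
\end{enumerate}
\end{dfn}

Adding zero components, (Q3) extends to maps between spaces of different dimensions. The maps $y\mapsto sy$ and $(y_1,y_2)\mapsto\theta^{1/p'}y_1+(1-\theta)^{1/p'}y_2$ show that $Q$ is even, $p$-homogeneous, and convex. Hence $Q^{1/p}$ is subadditive, $Q(u+w)=Q(u)$ for $w\in W^{1,p}(\Omega)$, and $Q$ is weakly lower semicontinuous on $X$. So the functional $\F^Q$ in \eqref{FQ}, extended by $\infty$ outside $X$, is an energy.

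\begin{example}\label{exmu}
Let $M$ be a compact $C^1$ hypersurface with boundary, and let $\mu$ be a Borel measure on $M$ vanishing on sets of $p$-capacity zero. Then $Q(u)=\int_M[u]^pd\mu$, defined through the quasicontinuous traces $u^\pm$, belongs to $\mathcal Q_p(\Omega;M)$. Indeed, convergence in $X$ implies convergence of the traces quasi everywhere along a subsequence, so (Q1) follows from Fatou's lemma. Property (Q2) is clear, and (Q3) follows from $|T(u^+)-T(u^-)|_p\le L|u^+-u^-|_p$.
\end{example}

\begin{lm}\label{param}
If $Q\in\mathcal Q_p(\Omega;M)$, $u\in X^k$, and $T$ is a test map with $\Lip_y(T)\le1$, then $Q(T(x,u))\le Q(u)$.
\end{lm}
\begin{proof}
The map $(z,y)\mapsto T(z/s,y)$ is Lipschitz from $\ell_p^{n+k}$ to $\ell_p^k$ with constant $(1+Cs^{-p'})^{1/p'}$. Apply (Q3) to $(sx,u)$, use $Q(sx)=0$, and let $s\to\infty$.
\end{proof}

\subsection{A class of Dirichlet forms}
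In this subsection $p=2$, $f(\xi)=|\xi|^2$, and $\Omega$ is Lipschitz.

\begin{dfn}
$\mathcal D(\Omega)$ is the class of lower semicontinuous quadratic forms $\F\colon L^2(\Omega)\to[0,\infty]$ which satisfy $\F(1)=0$, $\F((u\vee0)\wedge1)\le\F(u)$, and \eqref{gauge}.
\end{dfn}

Taking $u=1$ and $s\varphi$ in \eqref{gauge}, dividing by $s^2$, and letting $s\to0$, we get $\F(\varphi)\le\int_\Omega|\nabla\varphi|^2dx$. By density $\F\le\F_\emptyset$. Thus $\F$ is a densely defined Dirichlet form, and an energy. We write $\F(\cdot,\cdot)$ for the associated bilinear form. If $M\subset\Omega$ is compact and $\F\ge\F_M$, the nonnegative form $\F-\F_M$ vanishes on every $w\in H^1(\Omega)$ which is zero near $M$. By the Cauchy--Schwarz inequality, for such $w$,
\begin{equation}\label{away}
\F(w,w')=\int_{\Omega\sm M}\nabla w\cdot\nabla w'\,dx\qquad\text{whenever }\F(w')<\infty .
\end{equation}

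\begin{lm}\label{dirichlet}
Let $\F\in\mathcal D(\Omega)$ and $u\in L^\infty(\Omega;\R^k)$ with $\F(u)<\infty$. There is $\xi\in L^2(\Omega;\R^{k\times n})$ with $\|\xi\|_2^2\le\F(u)$ such that, for every test map $T$, we have $\F(T(x,u))<\infty$ and
\begin{equation}\label{dirineq}
\F(u,T(x,u))-\int_\Omega\xi:\nabla_{u,\xi}T\,dx\le\big(\F(u)-\|\xi\|_2^2\big)\Lip_y(T).
\end{equation}
If $\F\ge\F_M$ for a compact set $M\subset\Omega$, then $\xi=\nabla u$ a.e.\ in $\Omega\sm M$.
\end{lm}
\begin{proof}
We adapt the proof of the Beurling--Deny formula. Since $\F(1)=0$, the semigroup of $\F$ provides finite positive measures $\pi_t$ on $\Omega\times\Omega$, with absolutely continuous marginals, such that
\[
\F(w)=\lim_{t\to0}\iint(w(x)-w(x'))^2d\pi_t\qquad\text{for all }w\in L^\infty(\Omega);
\]
see \cite[Lemmas 1.3.4 and 1.4.1]{FOT}. Let $Z(x)=(x,u(x))$, and let $\lambda$ be the image of Lebesgue measure under $Z$. Push $|Z(x)-Z(x')|^2\pi_t$ forward to the triples $(z,z',e)$ given by $z=Z(x)$, $z'=Z(x')$, $e=(z-z')/|z-z'|$. These measures have bounded mass and are carried by a fixed compact set. Let $\pi$ be a weak$^*$ limit point. Then $z-z'=|z-z'|e$ on $\supp\pi$, and for all $\psi\in C^1(\R^{n+k})$
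\begin{equation}\label{rep}
\F(\psi(Z))=\int(\delta\psi)^2d\pi,\qquad \delta\psi:=\int_0^1\nabla\psi(z'+s(z-z'))\cdot e\,ds .
\end{equation}
Apply \eqref{gauge} to $\psi(Z)$ and $s\varphi$, using the identity $|ae^{i\theta}-a'e^{i\theta'}|^2=(a-a')^2+aa'|e^{i\theta}-e^{i\theta'}|^2$. Dividing by $s^2$ and letting $s\to0$, we obtain
\begin{equation}\label{cdc}
\int\psi(z)\psi(z')(\delta\varphi)^2d\pi\le\int\psi^2|\nabla\varphi|^2d\lambda\qquad\text{for }\varphi\in C^1(\R^n).
\end{equation}
Write $z=(x,y)$, $z'=(x',y')$, and $e=(e',e'')\in\R^n\times\R^k$. Take $\psi=\psi(x)\ge0$ supported in two disjoint closed balls, near which $\varphi$ equals two different constants. Then \eqref{cdc} shows that $x=x'$ $\pi$-a.e. In particular $z=z'$ at $\pi$-a.e.\ point where $e'\ne0$.

With $\varphi$ linear, \eqref{cdc} now says that the $z$-marginal of $(e'\otimes e')\pi$ is at most $I\lambda$. Hence $\int(V(z)\cdot e')^2d\pi\le\int|V|^2d\lambda$ for all Borel fields $V\colon\R^{n+k}\to\R^n$. By the Riesz theorem there is $\xi\in L^2(\lambda;\R^{k\times n})\cong L^2(\Omega;\R^{k\times n})$ with
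\[
\int (V(z)\cdot e')\,e''\,d\pi=\int\xi V\,d\lambda\qquad\text{for all }V\in L^2(\lambda;\R^n).
\]
Let $\B_0$ be the image of $(e''\otimes e'')\,d\pi\,ds$, $0<s<1$, under the map $z'+s(z-z')$. Its trace has total mass $\F(u)$, and polarising \eqref{rep} gives
\[
\F(u,T(Z))=\int\xi:D_xT\,d\lambda+\int D_yT:d\B_0 .
\]
For $c\in\R^k$ and a Borel set $E$, the choice $V=1_E\,\xi^Tc$ gives
\[
\int_E|\xi^Tc|^2d\lambda\le\Big(\int_{\{z=z'\in E\}}(c\cdot e'')^2d\pi\Big)^{1/2}\Big(\int_E|\xi^Tc|^2d\lambda\Big)^{1/2}.
\]
Therefore $\B:=\B_0-\xi\xi^T\lambda$ is positive semidefinite. Its trace has mass $\F(u)-\|\xi\|_2^2$, and the left-hand side of \eqref{dirineq} is $\int D_yT:d\B$. This proves \eqref{dirineq}.

For the last assertion let $\psi\in C_c^\infty(\Omega\sm M)$, and consider
\[
\F(u_i,\psi x_m)+\F(\psi u_i,x_m)-\F(u_ix_m,\psi).
\]
By \eqref{rep} and $x=x'$ this equals $2\int\psi\,e_i''e_m'\,d\pi=2\int\psi\,\xi_{im}\,dx$. By \eqref{away} it equals $2\int\psi\,\partial_mu_i\,dx$.
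\end{proof}

\subsection{Thin channels}
For a unit vector $\nu$ let $f_\nu=\min\{f(\xi):\xi\cdot\nu=1\}$. A \emph{channel} is a right cylinder $\mathcal T$ with axis $\nu$ and length $\ell$, whose cross-section is an $(n-1)$-cube of side $d$. Its \emph{conductance} is $c=f_\nu d^{n-1}\ell^{1-p}$. If $w^\pm$ are the means of $w$ on the two bases, the inequality $f(\xi)\ge f_\nu|\xi\cdot\nu|^p$ and Jensen's inequality give
\begin{equation}\label{chlow}
\int_{\mathcal T}f(\nabla w)\,dx\ge c\,|w^+-w^-|_p^p .
\end{equation}
Conversely, let $\xi_\nu$ attain $f_\nu$ and let $d/\ell$ be small. Truncating an affine function with gradient $\xi_\nu/(\ell-Cd)$, we get a Lipschitz function $\psi\colon\mathcal T\to[0,1]$, equal to $0$ near one base and to $1$ near the other, with
\begin{equation}\label{chup}
\int_{\mathcal T}f(\nabla\psi)\,dx\le(1+Cd/\ell)\,c .
\end{equation}

\section{$\Gamma$-convergence}

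\subsection{A convergence criterion}
For an energy $\F$ put $\Y_t\F(g)=\min_w\{\F(w)+t\|w-g\|_p^p\}$. The minimiser $u$ is unique, $\|u\|_\infty\le\|g\|_\infty$, and $tp|g-u|^{p-2}(g-u)\in\partial\F(u)$. Moreover $\Y_t\F(g)\uparrow\F(g)$ as $t\to\infty$. Fix an enumeration $(g_i,t_i)$ of all pairs formed by a positive integer $t$ and an element $g$ of a countable set of bounded functions dense in $L^p(\Omega)$. The next lemma is a standard fact (compare \cite{At}).

\begin{lm}\label{yosida}
If $\F_j,\F$ are energies and $\Y_{t_i}\F_j(g_i)\to\Y_{t_i}\F(g_i)$ for every $i$, then $\F_j\to\F$ in the sense of Mosco.
\end{lm}
\begin{proof}
Since $(\Y_t\F_j)^{1/p}$ is $t^{1/p}$-Lipschitz, $\Y_t\F_j(w)\to\Y_t\F(w)$ for all $w$ and all integers $t\geq1$. If $\F(w)<\infty$, the minimisers for $\Y_t\F_j(w)$, with $t$ tending to infinity slowly with $j$, form a recovery sequence for $w$.

Now let $w_j\rightharpoonup w$, fix $t$, and let $u_j,u$ be the minimisers for $\Y_t\F_j(w)$ and $\Y_t\F(w)$. A recovery sequence for $u$ is asymptotically minimising, so uniform convexity gives $u_j\to u$ and then $\F_j(u_j)\to\F(u)$. Consequently
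\[
\F_j(w_j)\ge\F_j(u_j)+tp\int_\Omega|w-u_j|^{p-2}(w-u_j)(w_j-u_j)\,dx\to\F(u)+tp\|w-u\|_p^p\ge\Y_t\F(w).
\]
It remains to let $t\to\infty$.
\end{proof}

\begin{lm}\label{criterion}
Let $\F$ be an energy and let $M\subset\overline\Omega$ be compact. Suppose that for all $k$, all $u,h\in L^\infty(\Omega;\R^k)$ with $h_i\in\partial\F(u_i)$, and all $\eta,L>0$, there are a crack $K\subset\{\dist(\cdot,M)\le\eta\}$ and a function $v$ such that
\begin{gather}
\|v-u\|_p\le\eta,\qquad\F_K(v)\le\F(u)+\eta,\label{crit1}\\
\int_\Omega h\cdot w\,dx\le\F_K(w)+(p-1)\F(u)+\eta\qquad\text{whenever }\|w\|_\infty\le L.\label{crit2}
\end{gather}
Then $\F_{K_j}\to\F$ in the sense of Mosco for a sequence of cracks concentrating on $M$.
\end{lm}
\begin{proof}
Fix $k$. For $i\le k$ let $u_i$ be the minimiser for $\Y_{t_i}\F(g_i)$, and let $h_i=t_ip|g_i-u_i|^{p-2}(g_i-u_i)$. By homogeneity $\int h_iu_i\,dx=p\F(u_i)$. Take $K_j,v^j$ corresponding to $\eta=1/j$ and $L=j$. After a truncation the $v^j$ are uniformly bounded. Along a subsequence $\F_{K_j}(v_i^j)\to a_i$, with $\sum_i a_i\le\F(u)$.

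Inequality \eqref{crit2} with $w=v^j$ gives $\sum_ia_i=\F(u)$. Multiplying the $i$-th component of $v^j$ by $s>0$, it gives $(s-1)p\F(u_i)\le(s^p-1)a_i$, whence $a_i=\F(u_i)$. Replacing that component by an arbitrary $w$ with $\|w\|_\infty\le\|g_i\|_\infty$, it gives
\[
\F_{K_j}(w)\ge\F(u_i)+\int_\Omega h_i(w-u_i)\,dx-o(1),
\]
uniformly in $w$. By convexity $t_i\|w-g_i\|_p^p\ge t_i\|u_i-g_i\|_p^p-\int h_i(w-u_i)\,dx$. Adding the two inequalities, and using $v_i^j$ for the upper bound, we get $\Y_{t_i}\F_{K_j}(g_i)\to\Y_{t_i}\F(g_i)$ for $i\le k$. A diagonal choice and Lemma~\ref{yosida} conclude the proof.
\end{proof}

\subsection{Necessary conditions}
Every sequence $(\F_{K_j})$ has a $\Gamma$-convergent subsequence, because $L^p(\Omega)$ is separable. Under \eqref{conc} the limit satisfies $\F\ge\F_M$, by lower semicontinuity outside each neighbourhood of $M$.

\begin{prop}\label{necA}
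Assume \eqref{fcontr}, and let $(K_j)$ concentrate on a compact set $M\subset\Omega$ with $|M|=0$. If $\F_{K_j}$ $\Gamma$-converges in $L^p(\Omega)$ to $\F$, then $\F=\F^Q$ for some $Q\in\mathcal Q_p(\Omega;M)$.
\end{prop}
\begin{proof}
Put $Q=\F-\F_M$ on $X$. Property (Q1) holds since $\F_M$ is continuous on $X$, and (Q2) since $\F_{K_j}\le\F_M$ on $W^{1,p}(\Omega)$. It suffices to prove (Q3) for smooth $T$. Indeed, that case makes $Q$ convex, hence weakly lower semicontinuous, and a general $T$ can be mollified.

Let $Q(u)<\infty$ and let $(u_j)$ be a recovery sequence for $u$. Let $U\supset M$ be open, and let $\chi\in C_c^\infty(U;[0,1])$ equal $1$ near $M$. The functions $\tilde u_j=\chi u_j+(1-\chi)u$ satisfy, by convexity,
\[
\F_{K_j}(\tilde u_j)\le\int_{\Omega\sm K_j}\chi f(\nabla u_j)\,dx+\int_\Omega(1-\chi)f(\nabla u)\,dx+o(1)\le\F_{K_j}(u_j)+o(1).
\]
The second inequality is the lower semicontinuity of $\int(1-\chi)f(\nabla\,\cdot)\,dx$. So we may assume that $u_j=u$ outside $U$. The chain rule and \eqref{fcontr}, used in $U\sm K_j$, yield
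\[
\F(T\circ u)\le\int_{\Omega\sm U}f(\nabla(T\circ u))\,dx+L^p\Big(\F(u)-\int_{\Omega\sm U}f(\nabla u)\,dx\Big).
\]
Letting $U$ shrink to $M$ proves (Q3).
\end{proof}

\begin{prop}\label{necB}
Let $f(\xi)=|\xi|^2$ and let $\Omega$ be Lipschitz. Every $\Gamma$-limit in $L^2(\Omega)$ of functionals $\F_{K_j}$ belongs to $\mathcal D(\Omega)$.
\end{prop}
\begin{proof}
A $\Gamma$-limit of nonnegative quadratic forms is a lower semicontinuous quadratic form \cite[Theorem 11.10]{DM}. The other conditions hold for each $\F_K$, and pass to the limit along recovery sequences.
\end{proof}

\section{Approximation by cracks}\label{sec:approx}

We isolate what is needed about solutions of the limit problem. In the next definition, $\xi$ plays the role of the gradient, $\sigma$ that of the flux, and $q/p$ that of the transmission energy.

\begin{dfn}
Let $E\subset\Omega$ be compact. A \emph{balanced system} supported in $E$ consists of $u,h\in L^\infty(\Omega;\R^k)$, $\xi\in L^p(\Omega;\R^{k\times n})$, $\sigma\in L^{p'}(\Omega;\R^{k\times n})$, and $q\ge0$, such that $u$ and $\xi$ vanish outside $E$ and
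\begin{gather}
\int_\Omega\sigma:\nabla w\,dx=\int_\Omega h\cdot w\,dx\qquad\text{for all }w\in W^{1,p}(\Omega;\R^k),\label{S1}\\
\mathcal R(T):=\int_\Omega\big(h\cdot T(x,u)-\sigma:\nabla_{u,\xi}T\big)\,dx\le q\Lip_y(T)\qquad\text{for all test maps }T.\label{S2}
\end{gather}
The system is \emph{singular} if there is a compact set $M\subset E$, with $|M|=0$, such that $\mathcal R(T)=0$ whenever $T(x,\cdot)=0$ for all $x$ in a neighbourhood of $M$.
\end{dfn}

Throughout this section we fix a balanced system and an open set $U$ with $E\subset U\Subset\Omega$. \emph{We assume that the system is singular or that $p=2$.}

\subsection{Reduction to finitely many phases}
The norm dual to $\|\cdot\|$ is the nuclear norm
\[
\|A\|_*=\min\Big\{\sum_l|\alpha_l|_{p'}|\beta_l|_p:A=\sum_l\alpha_l\beta_l^T\Big\}.
\]
A \emph{frame} $\mathfrak f$ is a finite family of pairs $(\beta_l,\gamma_l)$ of nonzero vectors of $\R^k$ with $\sum_l\beta_l\gamma_l^T=I$. We set
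\[
\N_{\mathfrak f}(A)=\sum_l|\beta_l|_p|A\gamma_l|_{p'},\qquad \N(A)=\inf_{\mathfrak f}\N_{\mathfrak f}(A).
\]
Clearly $\N(A)\le C|A|$. Moreover,
\begin{equation}\label{nuclear}
\N(A)\le\|A\|_*\qquad\text{if $A$ is invertible, or $p=2$, or $k=1$.}
\end{equation}
In the first case take an optimal decomposition of $A$ and $\gamma_l=A^{-1}\alpha_l$. In the other two, take for $\beta_l=\gamma_l$ an orthonormal basis of right singular vectors.

\begin{lm}\label{lift}
For every $\eta>0$ there exist an open set $V\Subset U$ with $|V|<\eta$, a measure $\lambda=dx\otimes\lambda_x$ on $\Omega\times\R^k$, and a $k\times k$ matrix-valued measure $\B$ with compact support in $U\times\R^k$, with the following properties. Each $\lambda_x$ is a probability carried by $\{|y-u(x)|\le\eta\}$, and $\lambda_x=\delta_{u(x)}$ for $x\notin V$. Moreover $\int\N(\B)\le q+\eta$, and for all test maps
\begin{equation}\label{lifted}
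\int h\cdot T\,d\lambda=\int\sigma:(D_xT+D_yT\,\xi)\,d\lambda+\int D_yT:d\B .
\end{equation}
\end{lm}
\begin{proof}
If $p=2$, let $V=\emptyset$ and let $\chi\in C_c^\infty(U;[0,1])$ equal $1$ near $E$. Otherwise let $V\Subset U$ be a neighbourhood of $M$ with $|V|<\eta$, and let $\chi\in C_c^\infty(V;[0,1])$ equal $1$ near $M$. Let $\varrho\colon\R^k\to[-R,R]^k$ be a smooth $1$-Lipschitz componentwise truncation which is the identity near the range of $u$. By \eqref{S1} in the first case, and by singularity in the second, $\mathcal R(T)=\mathcal R(\chi(x)T(x,\varrho(y)))$. Hence
\[
|\mathcal R(T)|\le q\max\{\|D_yT(x,y)\|:x\in\supp\chi,\ y\in[-R,R]^k\}.
\]
The Hahn--Banach and Riesz theorems give a measure $\B_0$ on $\supp\chi\times[-R,R]^k$ with $\mathcal R(T)=\int D_yT:d\B_0$ and $\int\|\B_0\|_*\le q$. If $p=2$ or $k=1$, we take $\B=\B_0$ and $\lambda_x=\delta_{u(x)}$, and use \eqref{nuclear}.

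In the remaining case we make the density of the measure invertible. Let $\chi_1\in C_c^\infty(V;[0,1])$ equal $1$ on $\supp\chi$. Apply the formula for $\mathcal R$ to $T(x,y+\chi_1(x)s)$, and average over $s$ in the ball of radius $\delta$ of $\R^k$. We obtain \eqref{lifted}, where $\lambda_x$ is the law of $u(x)+\chi_1(x)s$, with a measure $\B_1$ which is the sum of two terms. The first is the average of the translates of $\B_0$ in $y$. The second is the average of the images of $(\sigma\nabla\chi_1)s^T\,dx$ under $x\mapsto(x,u+\chi_1s)$. Thus $\int\|\B_1\|_*\le q+C\delta$.

Since $\nabla\chi_1=0$ where $\chi_1=0$, both terms have absolutely continuous conditional measures in $y$. So $\B_1=A(x,y)\,\nu(dx)\,dy$, where $\nu$ is a finite measure with compact support in $V$, and $A=0$ for $y$ outside a cube $Y$. Let $\Theta(y)$ be a smooth compactly supported matrix field with divergence-free rows, equal to $I$ on $Y$. For its $i$-th row one can take $\partial_m(\zeta y_m)e_i-\partial_i(\zeta y_m)e_m$, with $m\ne i$ and $\zeta$ a cut-off function. Then $\B=\B_1+t\,\Theta\,\nu(dx)\,dy$ also satisfies \eqref{lifted}. By Fubini's theorem, for a.e.\ $t$ the matrix $A+tI$ is invertible almost everywhere. For such $t>0$, \eqref{nuclear} gives $\int\N(\B)\le q+C\delta+C't$. Choose first $\delta$ and then $t$ small.
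\end{proof}

\begin{lm}\label{phases}
For every $\eta>0$ there exist measurable functions $\theta_0,\dots,\theta_N\colon\Omega\to[0,1]$ with sum $1$, affine maps $v_0=0,v_1,\dots,v_N\colon\R^n\to\R^k$, and finite $\R^k$-valued measures $\tau_{ab}=-\tau_{ba}$, such that $1-\theta_0$ and $\tau_{ab}$ have compact support in $U$, all $\theta_a$ take values in $\{0,1\}$ outside a set of measure less than $\eta$, and
\begin{gather}
\sum_a\int_\Omega\theta_a\big(|v_a-u|^p+|\nabla v_a-\xi|^p\big)dx\le\eta,\label{P1}\\
-\dive(\theta_a\sigma)=\theta_ah-\sum_b\tau_{ab}\quad\text{in }\mathcal D'(\Omega),\label{P2}\\
\sum_{a<b}\int|v_a-v_b|_p\,d|\tau_{ab}|_{p'}\le q+\eta .\label{P3}
\end{gather}
\end{lm}
\begin{proof}
It is enough to obtain the estimates with a fixed multiple of $\eta\le1$. Take $V,\lambda,\B$ from Lemma~\ref{lift}. By \eqref{lifted}, the finite $k\times(n+k)$ matrix-valued measure $S=(\sigma\lambda,\ \sigma\xi^T\lambda+\B)$ satisfies $-\dive S=h\lambda$ in $\Omega\times\R^k$. Choose a compact set $Z=E'\times[-R,R]^k\subset U\times\R^k$, with $E\cup\overline V$ in the interior of $E'$, such that $\supp\B\subset Z$ and $\lambda$ is carried by $Z\cup\{y=0\}$.

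\emph{Step 1: a coarse grid.} The function $\N$ is the infimum of countably many $\N_{\mathfrak f}$. By dominated convergence and inner regularity, there are finitely many frames $\mathfrak f_r$ and disjoint compact sets $Z_r\subset Z$ such that
\[
\sum_r\int_{Z_r}\N_{\mathfrak f_r}(\B)+\int_{Z\sm\bigcup_r Z_r}\max_r\N_{\mathfrak f_r}(\B)\le q+2\eta .
\]
Next choose $\tilde\xi\in C_c(\operatorname{int}E';\R^{k\times n})$ close to $\xi$ in $L^p$, and a fine cubic grid in $\R^{n+k}$. By differentiation of the marginals of $\lambda+|S|$, we may translate the grid so that the $\delta$-neighbourhood of each of its hyperplanes has $(\lambda+|S|)$-measure $O(\delta)$.

Let $\mathcal G$ be the family of open cubes of the grid whose closures meet $Z$. We may assume that these closures lie in $U\times\R^k$ and that no cube meets two of the $Z_r$. To $G\in\mathcal G$ assign the frame $\mathfrak f_r$ if $G$ meets $Z_r$, and $\mathfrak f_1$ otherwise. Denote this frame by $(\beta_l,\gamma_l)$, and let $\xi_G$ be the value of $\tilde\xi$ at the $x$-component of the centre of $G$. For the affine functions $g_{G,l}(x,y)=\gamma_l\cdot(y-\xi_Gx)$ we have
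\[
S\nabla g_{G,l}=\big(\sigma(\xi-\xi_G)^T\lambda+\B\big)\gamma_l .
\]
As $\tilde\xi$ and the grid are chosen after the frames, H\"older's inequality allows us to arrange that
\begin{equation}\label{coarse}
\sum_G\int_G|\xi-\xi_G|^pd\lambda\le\eta,\qquad\sum_{G,l}|\beta_l|_p\,|S\nabla g_{G,l}|_{p'}(\overline G)\le q+3\eta .
\end{equation}

\emph{Step 2: the cells.} Given $\e>0$ and shifts $s=(s_{G,l})$ in $(0,1)$, cut each $G$ along the hyperplanes $g_{G,l}\in\e(\mathbb Z+s_{G,l})$. For a.e.\ $s$ the hyperplanes used in one cube are distinct and $\lambda$-negligible. Let $\Pi_1,\dots,\Pi_N$ be the resulting open cells, and let $\Pi_0$ be the complement of their closures in $\Omega\times\R^k$. Set $\theta_a(x)=\lambda_x(\{y:(x,y)\in\Pi_a\})$ and $v_0=0$. On $\Pi_a\subset G$ the expression
\[
v_a(x):=\xi_Gx+\e\sum_l\Big\lfloor\frac{g_{G,l}(x,y)}\e-s_{G,l}\Big\rfloor\beta_l
\]
is an affine function of $x$ alone. Since $y=\xi_Gx+\sum_lg_{G,l}(x,y)\beta_l$, we have $|v_a(x)-y|\le C\e$ on $\Pi_a$, with $C$ depending only on the frames. On $\Pi_0$ we have $u=0$ and $\xi=0$, $\lambda$-a.e. Hence \eqref{P1} follows from \eqref{coarse} for small $\e$. The assertions on the values and supports of the $\theta_a$ are clear.

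\emph{Step 3: the fluxes.} Let $S_\delta$ be a mollification of $S$, with $\delta$ running through a sequence tending to $0$. Let $\tau_{ab}^\delta$ be the projection on $\R^n$ of the measure $S_\delta\nu\,\mathscr H^{n+k-1}$ restricted to the interface of $\Pi_a$ and $\Pi_b$, where the normal $\nu$ points into $\Pi_a$. We bound the left-hand side of \eqref{P3} for these measures.

On the faces of the coarse grid, the integral of $|S_\delta|$ stays bounded as $\delta\to0$, independently of $\e$ and $s$. On these faces $|v_a-v_b|\le C\e$ wherever $S_\delta\ne0$, if $\delta$ is small. For $b=0$ this is because $S$ is carried by $\{y=0\}$ near the interfaces of $\Pi_0$. So these faces contribute $O(\e)$, and we fix $\e$ to make this less than $\eta$.

Across a level set of $g_{G,l}$ the jump is $\pm\e\beta_l$. So the other faces contribute at most
\[
\Xi_\delta(s)=\sum_{G,l}\e|\beta_l|_p\sum_{t\in\e(\mathbb Z+s_{G,l})}\int_{G\cap\{g_{G,l}=t\}}\frac{|S_\delta\nabla g_{G,l}|_{p'}}{|\nabla g_{G,l}|}\,d\mathscr H^{n+k-1}.
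\]
By the coarea formula, $\int\Xi_\delta(s)\,ds=\sum_{G,l}|\beta_l|_p\int_G|S_\delta\nabla g_{G,l}|_{p'}$. By \eqref{coarse} and Fatou's lemma, there are an $s$ as in Step 2 and a subsequence along which $\Xi_\delta(s)\le q+4\eta$. Since $\beta_l\ne0$, the $\tau_{ab}^\delta$ have bounded mass along this subsequence. Their weak$^*$ limit points $\tau_{ab}$ satisfy \eqref{P3}, with $5\eta$, by lower semicontinuity.

For $a\ge1$, apply the divergence theorem to $S_\delta$ in $\Pi_a$, with a test function depending only on $x$. Only the block $\sigma\lambda$ of $S$ enters the volume term. Since $\lambda(\partial\Pi_a)=0$, the limit $\delta\to0$ gives \eqref{P2}. The case $a=0$ follows from \eqref{S1} and the antisymmetry of $\tau_{ab}$.
\end{proof}

\subsection{Construction of the cracks}

\begin{prop}\label{cracks}
Let $n\ge3$, $\phi\in W^{1,p}(\Omega;\R^k)$, and $\eta,L>0$. There exist a crack $K\subset U$ and a function $v$ such that
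\begin{gather}
\|v-(\phi+u)\|_p\le\eta,\qquad\F_K(v)\le\int_\Omega f(\nabla\phi+\xi)\,dx+\frac qp+\eta,\label{upper}\\
\int_\Omega h\cdot w\,dx\le\F_K(w)+\int_\Omega f^*(\sigma)\,dx+\frac q{p'}+\eta\qquad\text{whenever }\|w\|_\infty\le L.\label{lower}
\end{gather}
\end{prop}
\begin{proof}
It suffices to prove these estimates with errors $o_\eta$ which tend to $0$ with $\eta$ and otherwise depend only on $f$, the system, $\phi$, and $L$.

\emph{Step 1: choice of the parameters.} Take $\theta_a,v_a,\tau_{ab}$ from Lemma~\ref{phases}, and write $\mathsf e_a=|v_a-u|^p+|\nabla v_a-\xi|^p$. Let $W\Subset W'\Subset U$ be interiors of finite unions of closed dyadic cubes, such that $W$ contains $E$ and the supports of $1-\theta_0$ and $\tau_{ab}$. Let $\zeta\in C_c^\infty(W';[0,1])$ equal $1$ near $\overline W$, and put $\tilde h=\zeta h-\sigma\nabla\zeta$. Fix $\kappa>0$ with
\begin{equation}\label{kappa}
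\kappa':=(2N+3)\kappa\le\min\{\eta,\tfrac14\},\qquad\kappa\sum_a\int_W\mathsf e_a\,dx\le\eta .
\end{equation}

Subdivide $W$ and $W'\sm\overline W$ into small equal open dyadic cubes $D$. Approximate $(\theta_a)$ in $L^1$ by a probability vector $(\vartheta_a)$ which is constant on each $D$, with $\vartheta_0=1$ outside $W$. Call $D$ \emph{pure}, with label $a$, if $\vartheta_a=1$ on $D$, and \emph{mixed} if there is no such $a$. Approximating first by a simple function, and then its level sets by unions of cubes, we can make the $L^1$ error arbitrarily small while the mixed cubes have total measure less than $\eta$.

Let $\sigma_a,h_a,t_{ab}$ be mollifications of $\zeta\theta_a\sigma$, $\theta_a\tilde h$, $\tau_{ab}$. They have compact support in $W'$, and in $W$ except for $\sigma_0$ and $h_0$. By \eqref{P2},
\begin{equation}\label{smooth}
-\dive\sigma_a=h_a-\sum_bt_{ab}.
\end{equation}
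For $\varsigma>0$ put $\Gamma_{ab}=|t_{ab}|_{p'}+\varsigma$ and $\Delta_{ab}=|v_a-v_b|_p+\varsigma$. Choosing in this order $\vartheta$, the mollification radius, $\varsigma$, and cut-off functions $\zeta_D\in C_c^\infty(D;[0,1])$, we obtain
\begin{gather}
\sum_a\int_W\vartheta_a\mathsf e_a\,dx\le2\eta,\qquad\sum_a\|h_a-\vartheta_a\tilde h\|_1\le\eta,\qquad\sum_{a<b}\int_W\Gamma_{ab}\Delta_{ab}\,dx\le q+2\eta,\label{par1}\\
\kappa^{-2}\sum_a\Big(\|\sigma_a-\vartheta_a\zeta\sigma\|_{p'}+\big\|\big(1-\textstyle\sum_D\zeta_D\big)\sigma_a\big\|_{p'}\Big)\le\eta .\label{par2}
\end{gather}
The last parameter is a dyadic $\e\to0$. The symbols $O(\e)$ and $o(1)$ refer to this limit.

\emph{Step 2: the phases.} Let $I_a=((2a+1)\kappa,(2a+2)\kappa)\subset(0,\kappa')$. For each $D\subset W$ define pairwise disjoint open sets $J_0,\dots,J_N,H\subset(0,1)$ as follows.
\begin{itemize}
\item If $D$ is pure with label $a$, then $J_a=I_a\cup(\kappa',1)$, $J_b=I_b$ for $b\ne a$, and $H=\emptyset$.
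\item If $D$ is mixed, then $J_a$ is the union of $I_a$ and a subinterval of $(\frac14,\frac12)$ of length $\vartheta_a/4$, and $H=(\frac12,1)$.
\end{itemize}
Extend these sets $1$-periodically. For $m=1,2,3$, with indices taken modulo $3$, put
\[
A^D_{a,m}=\{y\in\R^n:y_{m+1}\in J_a,\ y_{m+2}\in J_a\cup H\},\qquad P_a^D=A^D_{a,1}\cup A^D_{a,2}\cup A^D_{a,3}.
\]
For $m>3$ put $A^D_{a,m}=A^D_{a,1}$. Each $A^D_{a,m}$ is invariant in the direction $e_m$. The sets $P_a^D$ are pairwise disjoint: for $a\neq b$, the sets $A^D_{a,m}$ and $A^D_{b,m}$ are separated by the coordinate $y_{m+1}$, while $A^D_{a,m}$ and $A^D_{b,m+1}$ are separated by $y_{m+2}$.

The set $P_a^D\cap(0,1)^n$ is a finite union of open boxes, of measure at most $\vartheta_a+3\kappa$. It is connected. Indeed, a box of $A^D_{a,m}$, $m\le3$, with $y_{m+1}$ in a component $J$ of $J_a$ meets the box $\{y_m\in I_a,\,y_{m+1}\in J\}$. The latter meets $\{y_m\in I_a,\,y_{m+2}\in I_a\}$, which contains $\{y_1,y_2,y_3\in I_a\}$. Hence $P_a^D\cap(0,1)^n$ supports a Poincar\'e inequality.

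For $D\subset W'\sm\overline W$ we use only the label $0$, with $A^D_{0,m}=P_0^D=\R^n$. Finally, let $A^*_{a,m}\subset A^D_{a,m}$ and $P_a^*$ be the sets obtained with $J_a=I_a$ and $H=\emptyset$. They connect the different cubes $D$. The \emph{phases} are the disjoint open sets
\[
O_a=(W\cap\e P_a^*)\cup\bigcup_{D\subset W}(D\cap\e P_a^D)\quad(a\ge1),\qquad
O_0=(\Omega\sm\overline W)\cup(\Omega\cap\e P_0^*)\cup\bigcup_{D\subset W}(D\cap\e P_0^D).
\]

\emph{Step 3: the channels.} Let $c_{ab}=\frac1p\Gamma_{ab}\Delta_{ab}^{1-p}$, a positive continuous function on $\overline W$. In each cell $Y_z=\e(z+(0,1)^n)\subset W$, $z\in\mathbb Z^n$, with centre $x_z$, and for each $a<b$, we place a channel with axis $e_3$ and conductance $\e^nc_{ab}(x_z)$. In the rescaled cell it is given by $\sup I_a\le y_3\le\inf I_b$. Its open cross-section is centred at the point where $y_1$ is the midpoint of $I_b$, $y_2$ is the midpoint of $I_a$, and $y_m=\frac12$ for $m>3$. The rescaled cross-section has area comparable to $\e^p$, so the channels have total volume $O(\e^p)$.

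For small $\e$ the channels are disjoint. They meet no phase, since at their points no two of $y_1,y_2,y_3$ lie in the same $J_c\cup H$. The two bases lie on the boundaries of the boxes
\[
I_b\times I_a\times I_a\times(0,1)^{n-3}\subset P_a^*,\qquad I_b\times I_a\times I_b\times(0,1)^{n-3}\subset P_b^* .
\]
Thus the union $O$ of the phases and the channels is open. The set $K_0=\Omega\sm O\subset\overline W$ is a finite union of closed, possibly degenerate, boxes.

Take a fine rectangular grid containing all the faces of these boxes, and let $K$ be the intersection of $K_0$ with its hyperplanes. Then $K$ is a crack, $\F_K\ge\F_{K_0}$, and $K_0\sm K$ consists of small boxes, each of which is a connected component of $\Omega\sm K$.

\emph{Step 4: proof of \eqref{upper}.} Set $v=\phi+v_a$ in $O_a$. In a channel from $O_a$ to $O_b$ set $v=\phi+(1-\psi)v_a+\psi v_b$, with $\psi$ as in \eqref{chup}. In each box of $K_0\sm K$ let $v$ be the mean of $\phi+u$; the error in $L^p$ is as small as we wish, and there is no energy. By periodicity, \eqref{kappa}, and \eqref{par1},
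\[
\limsup_{\e\to0}\sum_a\int_{O_a}\mathsf e_a\,dx\le\sum_a\int_W(\vartheta_a+3\kappa)\mathsf e_a\,dx\le5\eta .
\]
This gives the first estimate in \eqref{upper}, and bounds the energy in the phases by $\int_\Omega f(\nabla\phi+\xi)\,dx+o_\eta+o(1)$. In the channels $\nabla v=(v_b-v_a)\otimes\nabla\psi+\nabla\phi+O(1)$, and their volume tends to $0$. By \eqref{chup} and \eqref{par1}, their energy is at most
\[
\sum_{a<b}\int_Wc_{ab}|v_a-v_b|_p^p\,dx+o(1)\le\frac{q+2\eta}p+o(1).
\]

\emph{Step 5: an approximate flux.} Let $\chi^D_{a,m}$ and $\chi^*_{a,m}$ be the characteristic functions of $A^D_{a,m}$ and $A^*_{a,m}$, normalised to have mean $1$. They are bounded by $\kappa^{-2}$. Let $\mathsf j_a(x,y)$ be the $k\times n$ matrix whose $m$-th column is
\[
\Big(\sum_D\zeta_D(x)\chi^D_{a,m}(y)+\Big(1-\sum_D\zeta_D(x)\Big)\chi^*_{a,m}(y)\Big)\,\sigma_a(x)e_m ,
\]
and put $\mathsf j^\e(x)=(1-\zeta(x))\sigma(x)+\sum_a\mathsf j_a(x,x/\e)$. This field vanishes outside the phases.

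By \eqref{par2}, up to an error $C\eta$ in $L^{p'}$, the $m$-th column of $\mathsf j^\e-\sigma$ vanishes outside $W'$ and equals
\[
\Big(\sum_a\vartheta_a\chi^D_{a,m}(x/\e)-1\Big)\zeta\sigma e_m\qquad\text{in }D .
\]
In a mixed cube $A^D_{a,m}$ has volume fraction at least $\vartheta_a/8$, so the bracket is bounded by $8$. In a pure cube with label $a$, that fraction is at least $(1-\eta)^2$, so the bracket has $L^{p'}$ norm $o_\eta$ over a period. As the mixed cubes have measure less than $\eta$, we get $\limsup_\e\|\mathsf j^\e-\sigma\|_{p'}\le o_\eta$. Hence
\begin{equation}\label{dualcost}
\int_\Omega f^*(\mathsf j^\e)\,dx\le\int_\Omega f^*(\sigma)\,dx+o_\eta+o(1).
\end{equation}

\emph{Step 6: proof of \eqref{lower}.} Let $\|w\|_\infty\le L$. We may assume that $\F_K(w)\le CL\|h\|_1$, since otherwise there is nothing to prove. All the errors below are uniform in such $w$. Let $w_a$ be the step function equal on $Y_z$ to the mean of $w$ over $Y_z\cap O_a$; it is defined in $W$ for $a\ge1$, and in $W'$ for $a=0$. By Poincar\'e's inequality,
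\begin{equation}\label{poinc}
\|w-w_a\|_{L^p(O_a\cap W')}=O(\e).
\end{equation}

On every line parallel to $e_m$, the $m$-th column of $\mathsf j_a(x,x/\e)$ is smooth and has compact support in $O_a$. We may therefore integrate by parts along almost every such line. The function $\dive_x\mathsf j_a(x,y)$ is bounded and Lipschitz in $x$, has mean $\dive\sigma_a(x)$ in $y$, and vanishes for $x\in D$, $y\notin P_a^D$. So \eqref{poinc} and \eqref{smooth} give
\[
\int_{O_a}\mathsf j_a(x,x/\e):\nabla w\,dx=\int\Big(h_a-\sum_bt_{ab}\Big)\cdot w_a\,dx+O(\e).
\]
Testing \eqref{S1} with $(1-\zeta)w\in W^{1,p}(\Omega;\R^k)$ gives $\int(1-\zeta)\sigma:\nabla w\,dx=\int(h-\tilde h)\cdot w\,dx$. We also have
\[
\sum_a\int h_a\cdot w_a\,dx=\int\tilde h\cdot w\,dx+o_\eta+O(\e).
\]
To see this, replace $h_a$ by $\vartheta_a\tilde h$ using \eqref{par1}, and apply \eqref{poinc} on $D\cap O_a$ for each pure cube $D$ with label $a$. The rest of $W'$ has measure at most $C\eta$ and lies, up to a null set, in $W$, where $\tilde h=h$ is bounded. Altogether,
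\begin{equation}\label{balance}
\int_\Omega h\cdot w\,dx=\sum_a\int_{O_a}\mathsf j^\e:\nabla w\,dx+\sum_{a<b}\int_Wt_{ab}\cdot(w_a-w_b)\,dx+o_\eta+O(\e).
\end{equation}

Let $w_{z,ab}^-$ and $w_{z,ab}^+$ be the means of $w$ on the bases of the channel from $O_a$ to $O_b$ in $Y_z$. The trace operator of a box maps $W^{1,p}$ into $L^r$ for some $r>p$. The rescaled base has area comparable to $\e^p$, so the H\"older and Poincar\'e inequalities give
\[
\e^n|w^-_{z,ab}-w_a(x_z)|^p\le C\e^{p(1-p/r)}\int_{Y_z\cap O_a}|\nabla w|^pdx,
\]
and similarly at the other base. The last sum in \eqref{balance} is therefore
\[
\sum_{a<b}\sum_z\e^nt_{ab}(x_z)\cdot(w^-_{z,ab}-w^+_{z,ab})+o(1).
\]
By Young's inequality, $t_{ab}\cdot e\le c_{ab}|e|_p^p+\Gamma_{ab}\Delta_{ab}/p'$ for all $e\in\R^k$. By \eqref{chlow} and \eqref{par1}, the sum is thus at most the energy of $w$ in the channels plus $(q+2\eta)/p'+o(1)$. In the phases we use $\mathsf j^\e:\nabla w\le f(\nabla w)+f^*(\mathsf j^\e)$ and \eqref{dualcost}. Then \eqref{balance} gives \eqref{lower} for small $\e$.
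\end{proof}

\section{Characterisation of the limits}

\subsection{Sets of measure zero}

\begin{teo}\label{thmA}
Let $n\ge3$, $1<p<\infty$, and let $M\subset\Omega$ be compact with $|M|=0$.
\begin{enumerate}[a)]
\item For every $Q\in\mathcal Q_p(\Omega;M)$ there is a sequence of cracks $K_j$ concentrating on $M$ such that $\F_{K_j}\to\F^Q$ in the sense of Mosco.
\item If $f$ satisfies \eqref{fcontr}, in particular if $f(\xi)=|\xi|^p$, these functionals are all the $\Gamma$-limits in $L^p(\Omega)$ of $\F_{K_j}$, with $K_j$ compact and concentrating on $M$.
\end{enumerate}
\end{teo}
\begin{proof}
Part b) follows from a) and Proposition~\ref{necA}. For a) we verify the hypothesis of Lemma~\ref{criterion}. Let $u,h$ be bounded with $h_i\in\partial\F^Q(u_i)$. Since $\F_M$ is continuous on $X$, the sum and chain rules for subdifferentials give $\sigma\in L^{p'}$, with $\sigma_i\in\partial f(\nabla u_i)$ a.e., and $\ell\in\partial Q(u)\subset(X^k)^*$ such that
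\[
\int_\Omega h\cdot w\,dx=\int_{\Omega\sm M}\sigma:\nabla w\,dx+\ell(w)\qquad\text{for all }w\in X^k .
\]
By homogeneity, $f^*(\sigma)=(p-1)f(\nabla u)$ and $\ell(w)\le Q(w)+(p-1)Q(u)$. By (Q2) and scaling, $\ell$ vanishes on $W^{1,p}(\Omega;\R^k)$.

Let $U\Subset\Omega$ be a small neighbourhood of $M$, and let $\chi\in C_c^\infty(U)$ equal $1$ near $M$. Put $\bar u=\chi u$, $\phi=(1-\chi)u\in W^{1,p}(\Omega;\R^k)$, $\xi=\nabla\bar u$ in $\Omega\sm M$, and $q=pQ(u)=pQ(\bar u)$. Then \eqref{S1} holds, and $\mathcal R(T)=\ell(T(x,\bar u))$. By Lemma~\ref{param}, $\mathcal R(T)\le q$ if $\Lip_y(T)\le1$, and \eqref{S2} follows by scaling. If $T(x,\cdot)=0$ near $M$, then $T(x,\bar u)\in W^{1,p}(\Omega;\R^k)$ and $\mathcal R(T)=0$. So $(\bar u,h,\xi,\sigma,q)$ is a singular balanced system supported in $\supp\chi$. Since
\[
\int_\Omega f(\nabla\phi+\xi)\,dx+\frac qp=\F^Q(u),\qquad\int_\Omega f^*(\sigma)\,dx+\frac q{p'}=(p-1)\F^Q(u),
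\]
Proposition~\ref{cracks} gives \eqref{crit1} and \eqref{crit2}.
\end{proof}

\subsection{The closure of Neumann problems for the Laplacian}
In the next statement the choice $M=\overline\Omega$, for which $\F_M=0$, corresponds to arbitrary compact sets $K_j\subset\overline\Omega$.

\begin{teo}\label{thmB}
Let $n\ge3$, let $\Omega$ be Lipschitz, and let $f(\xi)=|\xi|^2$. Let $M$ be any compact subset of $\Omega$, or $M=\overline\Omega$. For $\F\colon L^2(\Omega)\to[0,\infty]$ the following are equivalent.
\begin{enumerate}[a)]
\item $\F$ is the $\Gamma$-limit in $L^2(\Omega)$ of $\F_{K_j}$, for some compact sets $K_j$ concentrating on $M$.
\item $\F\in\mathcal D(\Omega)$ and $\F\ge\F_M$.
\item $\F$ is the Mosco limit of $\F_{K_j}$, for some cracks $K_j$ concentrating on $M$.
\end{enumerate}
\end{teo}
\begin{proof}
Clearly c) implies a), and a) implies b) by Proposition~\ref{necB}. Assume b), and let $u,h$ be as in Lemma~\ref{criterion}, so that $\int h\cdot w\,dx=2\F(u,w)$ whenever $\F(w)<\infty$.

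Suppose first that $M\subset\Omega$, and define $U,\chi,\bar u,\phi$ as in the previous proof. Then $\phi\in H^1(\Omega;\R^k)$ vanishes near $M$, and $\F(\bar u)<\infty$. Let $\xi$ be given by Lemma~\ref{dirichlet} applied to $\bar u$. It equals $\nabla\bar u$ outside $M$, so it vanishes outside $\supp\chi$. Put
\[
\sigma=2(\nabla\phi+\xi),\qquad q=2\big(\F(\bar u)-\|\xi\|_2^2\big).
\]
By \eqref{away}, $\F(\phi,T(x,\bar u))=\int\nabla\phi:\nabla_{\bar u,\xi}T\,dx$. Thus \eqref{dirineq} is \eqref{S2} for $(\bar u,h,\xi,\sigma,q)$. Test maps independent of $y$ give \eqref{S1}, by density. Again by \eqref{away}, and since $f^*(\sigma)=|\sigma|^2/4$,
\begin{equation}\label{costs}
\int_\Omega f(\nabla\phi+\xi)\,dx+\frac q2=\int_\Omega f^*(\sigma)\,dx+\frac q2=\F(u).
\end{equation}
Proposition~\ref{cracks} and Lemma~\ref{criterion} give c).

If $M=\overline\Omega$, make the same definitions with $\bar u=u$ and $\phi=0$. Then \eqref{S2} and \eqref{costs} hold, but the supports are not compact. As $\Omega$ is Lipschitz, there are smooth diffeomorphisms $\Psi_s$ of $\R^n$ which tend to the identity in $C^1$ as $s\to0$ and satisfy $\Psi_s(\overline\Omega)\subset\Omega$. They are obtained by moving along a smooth vector field pointing uniformly inwards. With $J=\det D\Psi_s$, define
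\[
u_s\circ\Psi_s=u,\qquad h_s\circ\Psi_s=\frac hJ,\qquad\xi_s\circ\Psi_s=\xi\,(D\Psi_s)^{-1},\qquad\sigma_s\circ\Psi_s=\frac{\sigma\,(D\Psi_s)^T}J,
\]
and extend these functions by zero outside $\Psi_s(\Omega)$. A change of variables shows that the corresponding functional satisfies $\mathcal R_s(T)=\mathcal R(T(\Psi_s(x),y))$. So \eqref{S2} holds with the same $q$, and \eqref{S1} follows as before. We thus have balanced systems supported in $\Psi_s(\overline\Omega)$ which converge in $L^2$ to $(u,h,\xi,\sigma)$. For $s$ small, depending on $\eta$ and $L$, Proposition~\ref{cracks} and \eqref{costs} give \eqref{crit1} and \eqref{crit2}.
\end{proof}

\subsection{Capacitary measures and the planar case}

\begin{teo}\label{thmC}
Let $n\ge2$, $1<p<\infty$, and let $M\subset\Omega$ be a compact $C^1$ hypersurface with boundary. For every Borel measure $\mu$ on $M$ vanishing on sets of $p$-capacity zero, there are compact sets $K_j$ concentrating on $M$ such that $\F_{K_j}$ $\Gamma$-converges to $\F^\mu$ in $L^0(\Omega)$.
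\end{teo}
\begin{proof}
For $n\ge3$ this follows from Theorem~\ref{thmA} and Example~\ref{exmu}. For $p\le n$ it is the theorem of \cite[Section 4]{DFZ}, which we use only when $n=2$. So let $n=2<p$. By Morrey's embedding, $[u]$ is continuous on $M$, and weak convergence in $X$ implies uniform convergence of $[u]$.

For the sequences of functionals considered below, the minimisers defining $\Y_{t_i}(g_i)$ are bounded in $L^\infty(\Omega)$, and in $W^{1,p}$ away from $M$. They are therefore relatively compact in $L^p(\Omega)$, and $\Gamma$-convergence implies the convergence of these countably many minima. By Lemma~\ref{yosida} we may use diagonal arguments.

Let $S$ be the closed set of points all of whose neighbourhoods have infinite measure. If $S\neq\emptyset$, take a sequence $(x_i)$ dense in $S$, and let $\mu_j$ be the sum of $j\sum_{i\le j}\delta_{x_i}$ and the restriction of $\mu$ to $\{\dist(\cdot,S)\ge1/j\}$. These measures are finite. By the continuity of $[u]$, the functionals $\F^{\mu_j}$ increase to $\F^\mu$, and hence $\Gamma$-converge to it. Moreover, weak$^*$ convergence of finite measures implies $\Gamma$-convergence of the functionals, by the uniform convergence of jumps. We may thus assume that $\mu=\sum_rc_r\delta_{x_r}$ is a finite sum, with $c_r>0$ and $x_r\in M\sm\partial M$.

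Centre at $x_r$ a channel of length $\ell$ and conductance $c_r$, whose axis is the normal $\nu_r$ to $M$. Its width is $O(\ell^{p-1})=o(\ell)$. Let $K_\ell$ be obtained from $M$ by removing the open channels and adding their closed long sides.

By Morrey's estimate and a cut-off, the functions which are constant on each side of $M$ near each $x_r$ are dense in $X$, and $\F^\mu$ is continuous on $X$. For such functions, interpolation in the channels by means of \eqref{chup} gives a recovery sequence.

Conversely, let $u_\ell\to u$ with bounded energy. Then $u\in X$ and $u_\ell\to u$ locally uniformly in $\Omega\sm M$. Each point $x$ of a short side is the vertex of a cone in $\Omega\sm K_\ell$ with axis $\pm\nu_r$ and with fixed aperture and height. Morrey's estimate gives $|u_\ell(x)-u_\ell(x\pm s\nu_r)|\le Cs^{1-2/p}$. So the means of $u_\ell$ on the short sides converge to $u^\pm(x_r)$. The liminf inequality follows from \eqref{chlow} and from lower semicontinuity away from $M$.
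\end{proof}

We end by showing that Theorem~\ref{thmA} does not extend to the plane. Let $n=2<p$ and $M=([-1,1]\times\{0\})\cup(\{0\}\times[-1,1])\subset\Omega$. Every $u\in X$ has limits $u^{(1)},\dots,u^{(4)}$ at the origin from the four quadrants, in cyclic order. As in Example~\ref{exmu}, the functional
\[
Q(u)=|u^{(1)}-u^{(3)}|^p+|u^{(2)}-u^{(4)}|^p
\]
belongs to $\mathcal Q_p(\Omega;M)$.

\begin{prop}\label{cross}
For this $Q$, there is no sequence $(K_j)$ concentrating on $M$ such that $\F_{K_j}$ $\Gamma$-converges to $\F^Q$ in $L^p(\Omega)$.
\end{prop}
\begin{proof}
Suppose there is one. Let $B$ be the disc of radius $\frac12$ centred at the origin. Take $u\in X$ equal to $1,0,1,0$ in the four quadrants near $\overline B$, so that $Q(u)=0$. Let $(w_j)$ be a recovery sequence. Lower semicontinuity outside $\overline B\cup M$ shows that $\int_{B\sm K_j}f(\nabla w_j)\,dx\to0$. Each $w_j$ is continuous in $\Omega\sm K_j$, and $w_j\to u$ locally uniformly in $\Omega\sm M$.

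Fix points $z_1,\dots,z_4\in\partial B$ in the four open quadrants. A path in $\overline B$ from $z_1$ to $z_3$ meets every path in $\overline B$ from $z_2$ to $z_4$. So either $z_1,z_3$ lie in different components of $\{x\in\overline B\sm K_j:w_j>\frac12\}$, or $z_2,z_4$ lie in different components of $\{x\in\overline B\sm K_j:w_j<\frac12\}$. Passing to a subsequence, and exchanging $w_j$ with $1-w_j$ and relabelling if necessary, we assume the former.

Let $w_j'=(2w_j-1)\wedge1$ on the component containing $z_1$, and $w_j'=0$ elsewhere. Then $w_j'\in W^{1,p}(B\sm K_j)$ and $|\nabla w_j'|\le2|\nabla w_j|$. Moreover $w_j'$ converges a.e.\ in $B$ to the characteristic function $w'$ of the first quadrant. For $\chi\in C_c^\infty(B)$ with $\chi(0)=1$ we get $\F_{K_j}(\chi w_j')\to\F_M(\chi w')$. Since $Q(\chi w')=1$, this contradicts the liminf inequality.
\end{proof}

\end{document}
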